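\documentclass[11pt]{amsproc}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathtools}

\newcommand{\defeq}{\coloneqq}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\catFin}{\mathbf{Fin}}
\newcommand{\catSol}{\mathbf{Sol}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title[Elementary proofs on finitarily approximable groups]
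{Some elementary proofs concerning finitarily approximable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolov, Schneider, and Thom proved that finite solvable groups with invariant length functions cannot approximate a non-trivial finitely generated perfect group. Their argument rests on a difficult theorem of Segal on products of commutators. We give a short proof from first principles, which consists of one induction over minimal non-central normal subgroups.

We also reprove their theorems on the approximation of Lie groups, on Lie quotients of products of finite groups, and on compactifications of pseudofinite groups. These were derived from a theorem of Nikolov and Segal that depends on the classification of finite simple groups. We derive them from the Galois invariance of Frobenius' class multiplication formula.
\end{abstract}

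\maketitle

\section{Introduction}

The definition of a sofic group makes sense with any class of finite groups in place of the symmetric groups, and with any invariant length functions in place of the Hamming length. Since the length functions are then arbitrary, an obstruction to approximability has to come from a property of products of conjugacy classes that holds uniformly in the class. For nilpotent groups such an obstruction follows from work of Howie \cite{How} and of Glebsky and Rivera \cite{GR}. Glebsky \cite{Gle} asked about solvable groups, and Nikolov, Schneider, and Thom \cite{NST} showed that these approximate no non-trivial finitely generated perfect group.

The proof in \cite{NST} is a reduction to Theorem 2.1 of Segal \cite{Seg}, which carries all of the difficulty. Segal's method was later extended and streamlined by Nikolov and Segal \cite{NS07,NS12}. In Section \ref{sec:sol} we prove the theorem on perfect groups without quoting any of these results (see Theorem \ref{thm:sol}).

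We keep Segal's basic plan: one lifts a solution of an equation through a normal subgroup $N$, together with a generation condition, by showing that the solutions outnumber the non-generating tuples. The proof becomes short for two reasons. Firstly, we take $N$ to be a minimal \emph{non-central} normal subgroup, rather than one which is minimal subject to $N=[N,G]\neq 1$. Then everything below $N$ is central, $\card{N}$ is easy to bound, and nilpotent groups are covered by the same induction. Secondly, for non-abelian $N$ the analysis of quadratic maps over finite fields is replaced by a norm estimate of a few lines, in the spirit of Gowers \cite{Gow}. Of the other ingredients, Lemma \ref{lem:rank} is known and the count of complements goes back to Gasch\"utz \cite{Gas}. We prove both.

In Section \ref{sec:lie} we turn to the three results of \cite{NST} which settle problems of Doucha \cite{Dou}, Zilber \cite{Zil}, and Pillay \cite{Pil} (see Theorems \ref{thm:lie}, \ref{thm:quot}, and \ref{thm:cpt}). In \cite{NST}, and in the survey \cite{Tho}, they are deduced from Theorem 1.2 of \cite{NS12}, and so from the classification of finite simple groups. According to \cite{NST}, Glebsky independently solved Zilber's problem in the same way. Our argument is of a different kind. It starts from the classical fact that Galois conjugation preserves the structure constants of the class algebra, which underlies Honda's theorem on powers of commutators \cite{Hon} (see also \cite[Chapter 7]{Ser}). We are not aware of an earlier application of this fact to these problems, or of an earlier solution of them that avoids the classification.

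The two sections are independent of each other. Our Theorems \ref{thm:sol}--\ref{thm:cpt} are Theorems 1, 6, 7, and 8 of the preprint version of \cite{NST}. The result of that paper on projective special linear groups is not treated here.

\section{Preliminaries}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$ for group elements $g,h$, and $G'$ for the derived subgroup of $G$. The set $\nats$ starts at $1$.

\subsection{Length functions and ultraproducts}

An \emph{invariant length function} on a group $G$ is a class function $\ell\colon G\to[0,\infty]$ which vanishes exactly at $1$ and satisfies $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. Such functions correspond to bi-invariant metrics via $d_\ell(g,h)\defeq\ell(g^{-1}h)$.

Given finite groups $H_i$ with invariant length functions $\ell_i$ ($i\in I$) and an ultrafilter $\calU$ on $I$, put $\ell((h_i))\defeq\lim_\calU\ell_i(h_i)$. The \emph{metric ultraproduct} is the quotient of $\prod_{i\in I}H_i$ by the normal subgroup on which $\ell$ vanishes. It carries the invariant length function induced by $\ell$.

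\subsection{On $\calC$-approximable groups}

Let $\calC$ be a class of finite groups, for instance the class $\catSol$ of the solvable ones or the class $\catFin$ of all of them. We use the definitions of \cite{NST}.

\begin{definition}\label{def:approx}
An abstract group $P$ is \emph{$\calC$-approximable} if there are numbers $\delta_g>0$ ($1\neq g\in P$) with the following property. For each finite $S\subseteq P$ and each $\varepsilon>0$ one can find $H\in\calC$, an invariant length function $\ell$ on $H$, and $\varphi\colon S\to H$ satisfying
\begin{enumerate}[(i)]
\item $\varphi(1)=1$, provided that $1\in S$;
\item $d_\ell(\varphi(g)\varphi(h),\varphi(gh))<\varepsilon$ whenever $g,h,gh\in S$;
\item $\ell(\varphi(g))\geq\delta_g$ whenever $1\neq g\in S$.
\end{enumerate}
A topological group is \emph{$\calC$-approximable} if it admits a continuous embedding into a metric ultraproduct of groups from $\calC$.
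\end{definition}

\section{On $\catSol$-approximable groups}\label{sec:sol}

The aim of this section is the following result.

\begin{theorem}[Nikolov--Schneider--Thom]\label{thm:sol}
A finitely generated perfect group which is $\catSol$-approximable is trivial.
\end{theorem}

We obtain it from a statement on products of conjugacy classes.

\begin{proposition}\label{prop:classes}
Let $G=\gen{x_1,\ldots,x_d}$ be a finite solvable group, and let $C_1,\ldots,C_m$ be a list of conjugacy classes whose union generates $G$. Suppose that each class in the list occurs at least $8d+16$ times. Then for every $z$ in the coset $C_1\cdots C_mG'$ there are $y_i\in C_i$ with
$$
y_1\cdots y_m=z\quad\text{and}\quad\gen{y_1,\ldots,y_m}=G.
$$
\end{proposition}

We begin with the deduction of the theorem, which follows the pattern of \cite{GR,NST}.

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Suppose that $P=\gen{p_1,\ldots,p_d}$ is perfect and $\catSol$-approximable, with $p_1\neq 1$. By perfectness there are words $n_1,\ldots,n_d$ in the free group $F$ of rank $d$ such that $n_i(p_1,\ldots,p_d)=1$ and $n_i$ is congruent to the $i$th free generator modulo $F'$. Let $l$ bound their lengths. Let $S$ consist of $1$, the elements $p_i^{\pm1}$, and the values in $P$ of all initial segments of these words. Given $\varepsilon>0$, take $\ell$ and $\varphi$ from Definition \ref{def:approx}, and put
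$$
x_i\defeq\varphi(p_i),\qquad G\defeq\gen{x_1,\ldots,x_d},\qquad g_i\defeq n_i(x_1,\ldots,x_d).
$$
By (i) and (ii) we have $d_\ell(\varphi(p_i^{-1}),x_i^{-1})<\varepsilon$. Reading $n_i$ letter by letter, we therefore get $\ell(g_i)\leq 2l\varepsilon$.

Since $g_i\in x_iG'$, the quotient of $G$ by the normal closure of $g_1,\ldots,g_d$ is perfect. It is also solvable, hence trivial. So Proposition \ref{prop:classes} applies to the classes of the $g_i$, each listed $8d+16$ times, with $m=d(8d+16)$. It shows that $\ell\leq 2ml\varepsilon$ on some coset of $G'$, whence $\ell\leq 4ml\varepsilon$ on $G'$. Thus
$$
\delta_{p_1}\leq\ell(x_1)\leq(4m+2)l\varepsilon,
$$
which is false for small $\varepsilon$.
\end{proof}

The proof of the proposition requires two lemmas. The first describes the normal subgroup used in the induction.

\begin{lemma}\label{lem:min}
Let $G$ be a non-abelian finite solvable group, and let $N$ be minimal among its non-central normal subgroups. Let $Z$ be the intersection of $N$ with the center of $G$, and put $V\defeq N/Z$.
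\begin{enumerate}[(i)]
\item Every normal subgroup of $G$ properly contained in $N$ lies in $Z$. In particular, $N'\leq Z$, and $V$ is a simple $\mathbb{F}_pG$-module for some prime $p$.
\item The $N$-conjugacy class of any $a\in N\setminus Z$ is $aN'$, and $\card{N'}\leq\card{V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from minimality and solvability. For (ii), the map $b\mapsto[a,b]$ is a homomorphism $N\to N'$ which is trivial on $Z$. Its image $B$ is central, hence normal in $G$. The preimage in $N$ of the center of $N/B$ is normal in $G$ and contains $a$, so it equals $N$ by (i). Therefore $B=N'$, which gives both assertions.
\end{proof}

The second lemma is of a type that goes back to \cite{Seg}. Its proof adapts the arguments of \cite[Section 2.1]{NS12}, where the primitive case is credited to \cite{GSS}.

\begin{lemma}\label{lem:rank}
Let $G$ be a finite solvable group and $V$ a simple $\mathbb{F}_pG$-module with non-trivial action. Then every generating set $X$ of $G$ contains an element $g$ with $\rk(g-1)\geq\frac14\dim V$.
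\end{lemma}

\begin{proof}
We may assume that $G$ acts faithfully. Suppose first that $G$ permutes the summands of a decomposition $V=V_1\oplus\cdots\oplus V_n$ into $n\geq 2$ non-zero subspaces, and take $n$ minimal. The induced permutation group is then primitive and solvable, so it has a regular abelian normal subgroup $A$. The fixed points of a non-identity permutation, if there are any, correspond to its centralizer in $A$, so there are at most $n/2$ of them. Hence some $g\in X$ has at most $3n/4$ cycles. A vector fixed by $g$ is determined by one component from each cycle, so $g$ is as required.

Suppose now that there is no such decomposition. By Clifford's theorem, the restriction of $V$ to any abelian normal subgroup $A$ is a sum of isomorphic simple modules. These are faithful for $A$, so $a-1$ is invertible for $1\neq a\in A$ by Schur's lemma. This settles the case where $G$ is abelian. Otherwise take $N$ as in Lemma \ref{lem:min} and let $A$ be the center of $N$, so that $N'\leq A$. Choose $g\in X$ and $b\in N$ with $[g,b]\neq 1$. Either $[g,b]\in A$, or $1\neq[[g,b],c]\in A$ for some $c\in N$. In both cases a non-trivial element of $A$ is a product of at most four conjugates of $g^{\pm1}$. As $x\mapsto\rk(x-1)$ is an invariant length function, $\dim V\leq 4\rk(g-1)$.
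\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
We use induction on $\card{G}$. The abelian case is trivial. Otherwise take $N$, $Z$, and $V$ as in Lemma \ref{lem:min}, and put $K\defeq[N,G]\neq 1$. The induction hypothesis for $G/K$ provides $y_i\in C_i$ with
$$
y_1\cdots y_m\in zK\quad\text{and}\quad\gen{y_1,\ldots,y_m}K=G.
$$
Choose $a_1,\ldots,a_m\in N$ independently and uniformly at random, and put
$$
y\defeq y_1^{a_1}\cdots y_m^{a_m},\qquad H\defeq\gen{y_1^{a_1},\ldots,y_m^{a_m}}.
$$
We show that with positive probability $y=z$ and $H=G$. In any event $HK=G$. Moreover,
\begin{equation}\label{eq:central}
HZ=G\quad\text{implies}\quad H=G,
\end{equation}
because then $K\leq G'=H'$.

\begin{claim}\label{clm:linear}
The coset $yN'$ is uniformly distributed among the cosets of $N'$ in $zK$.
\end{claim}

Let $t_1,\ldots,t_k$ be any elements that generate $G$ modulo $N$. Then the homomorphism
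\begin{equation}\label{eq:linear}
(N/N')^k\to K/N',\qquad(b_1,\ldots,b_k)\mapsto[t_1,b_1]\cdots[t_k,b_k]
\end{equation}
is surjective. Indeed, each $t_i$ preserves the image and acts trivially on the quotient of $N/N'$ by it, and so the same holds for $G$. Now put $w_i\defeq y_{i+1}\cdots y_m$ and $t_i\defeq y_i^{w_i}$. Downward induction on $i$ gives $\gen{t_i,\ldots,t_m}=\gen{y_i,\ldots,y_m}$, so the $t_i$ generate $G$ modulo $N$. The claim follows from the identity
$$
y=y_1\cdots y_m\,[t_1,a_1^{w_1}]\cdots[t_m,a_m^{w_m}].
$$

If $K\leq Z$, then $H=G$ by \eqref{eq:central}. Also, $G$ acts trivially on the simple module $V$, so $V$ is cyclic and $N'=1$. Hence Claim \ref{clm:linear} finishes the proof in this case.

By Lemma \ref{lem:min}(i) we may thus assume that $K=N$, so that $G$ acts non-trivially on $V$. Put
$$
q\defeq\card{V},\qquad q_i\defeq\card{V(y_i-1)},\qquad D\defeq q_1\cdots q_m.
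$$
Since $y_i^{a_i}=y_i[y_i,a_i]$, the coset $y_i^{a_i}Z$ is uniformly distributed on a set of $q_i$ cosets. The map \eqref{eq:linear} for the generators $x_1,\ldots,x_d$ factors through $V^d$, and $\card{N'}\leq q$. By Lemma \ref{lem:rank}, we have $q_i\geq q^{1/4}$ for at least $8d+16$ indices $i$. Hence
\begin{equation}\label{eq:sizes}
\card{N}\leq q^{d+1}\quad\text{and}\quad D\geq q^{2d+4}.
\end{equation}

\begin{claim}\label{clm:gen}
We have $\Prob(H\neq G)\leq q^d/D$.
\end{claim}

If $H\neq G$, then $M\defeq HZ$ is a proper subgroup by \eqref{eq:central}, and $MN=G$. The subgroup $M\cap N$ is proper in $N$. It is normalized by $M$, and also by $N$ because it contains $N'$. So $M\cap N=Z$ by Lemma \ref{lem:min}(i), that is, $M/Z$ is a complement to $V$ in $G/Z$. Any such $M$ meets each coset of $N$ in exactly one coset of $Z$, and it is determined by its intersections with $x_1N,\ldots,x_dN$. Thus there are at most $q^d$ such subgroups, and each of them contains all the $y_i^{a_i}$ with probability at most $1/D$. This proves the claim.

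\begin{claim}\label{clm:hit}
We have $\Prob(y=z)\geq\card{N}^{-1}-D^{-1/2}$.
\end{claim}

Let the group algebra $\reals G$ act on $\ell^2(G)$ by left multiplication, so that $g^*=g^{-1}$. The operator norm of an element is at least the absolute value of each of its coefficients, and at most the sum of these absolute values. Let $\mu_i\in\reals G$ be the distribution of $y_i^{a_i}$. Let $e$ be the uniform distribution on $N'$, which is a central orthogonal projection.

The element $\nu_i\defeq\mu_i^*\mu_i$ is the distribution of $(y_i^a)^{-1}y_i^b$ for independent uniform $a,b\in N$. It is supported on $N$, it is invariant under conjugation by $N$, and it gives $Z$ the mass $1/q_i$. By Lemma \ref{lem:min}(ii), its restriction to $N\setminus Z$ is constant on cosets of $N'$, and so is annihilated by $1-e$. Therefore
$$
\norm{\mu_i(1-e)}^2=\norm{\nu_i(1-e)}=\norm{(\nu_i|_Z)(1-e)}\leq 1/q_i.
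$$
Now $\Prob(y=z)$ is the coefficient of $z$ in
$$
\mu_1\cdots\mu_m=\mu_1\cdots\mu_m\,e+\prod_{i=1}^m\mu_i(1-e).
$$
In the first summand this coefficient is $\card{N}^{-1}$ by Claim \ref{clm:linear}, and the second summand has norm at most $D^{-1/2}$. This proves the claim.

Combining Claims \ref{clm:gen} and \ref{clm:hit} with \eqref{eq:sizes}, we obtain
$$
\Prob(y=z)\geq q^{-d-1}-q^{-d-2}\geq q^{-d-2}>q^{-d-4}\geq\Prob(H\neq G).
$$
So some choice of $a_1,\ldots,a_m$ gives both $y=z$ and $H=G$.
\end{proof}

\section{On the approximability of Lie groups}\label{sec:lie}

This section is devoted to three further theorems of \cite{NST}. The first one answers the question of Doucha.

\begin{theorem}[Nikolov--Schneider--Thom]\label{thm:lie}
The connected Lie groups which are $\catFin$-approximable as topological groups are exactly the abelian ones.
\end{theorem}

All three will follow from one fact about the group $\SU_2$ of unit quaternions.

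\begin{proposition}\label{prop:su2}
Let $Q$ be an abstract quotient of a product of finite groups, and let $\ell$ be any invariant length function on $Q$. Then every continuous homomorphism $f\colon\SU_2\to(Q,\ell)$ is trivial.
\end{proposition}

To prepare for its proof, consider a product $G=\prod_{j\in J}G_j$ of finite groups and the ring $R\defeq\prod_{j\in J}\ints/\card{G_j}\ints$. For $x\in G$ and $u\in R$ define the power $x^u$ coordinatewise. Then $x^{u+v}=x^ux^v$ and $(x^u)^v=x^{uv}$ for $u,v\in R$. For an arbitrary (not necessarily closed) normal subgroup $N$ of $G$ put
$$
N_u\defeq\{x\in G\mid x^u\in N\}.
$$

\begin{lemma}\label{lem:galois}
If $u$ is a unit of $R$, then $N_u$ is a normal subgroup of $G$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be elements of a finite group $H$. By Frobenius' formula \cite[Section 7.2]{Ser}, the number of pairs $(g,h)\in H^2$ with $x^gy^h=z$ is
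$$
\card{H}\sum_\chi\frac{\chi(x)\chi(y)\chi(z^{-1})}{\chi(1)},
$$
where $\chi$ runs through the irreducible complex characters of $H$. Let $k$ be coprime to $\card{H}$. The Galois automorphism which raises the $\card{H}$th roots of unity to their $k$th powers sends $\chi(t)$ to $\chi(t^k)$ for all $t\in H$, and it fixes the displayed integer. So this integer is the same for $(x,y,z)$ and for $(x^k,y^k,z^k)$. Taking $z=xy$, we see that $(xy)^k$ is the product of a conjugate of $x^k$ and a conjugate of $y^k$.

Applying this in each coordinate shows that $N_u$ is closed under products. Clearly it contains $1$ and is closed under inversion and conjugation.
\end{proof}

\begin{lemma}\label{lem:four}
If $u$ and $u+4$ are units of $R$, then every abstract homomorphism $f\colon\SU_2\to N_uN/N$ is trivial.
\end{lemma}

\begin{proof}
For $x\in N_u$ we have $x^4\in N$ if and only if $x\in N_{u+4}$. So the solutions of $t^4=1$ in $N_uN/N$ form the image of $N_u\cap N_{u+4}$, which is a subgroup by Lemma \ref{lem:galois}. Every unit quaternion is a product of two purely imaginary ones, and these have order four. Hence $f(s)^4=1$ for all $s\in\SU_2$. As every element of $\SU_2$ is a fourth power, $f$ is trivial.
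\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:su2}]
Let $\pi\colon\prod_{i\in I}H_i\to Q$ be a surjective homomorphism, where the $H_i$ are finite. We apply the above to $G\defeq(\prod_{i\in I}H_i)^\nats$, which is a product of finite groups indexed by $I\times\nats$, and to its normal subgroup
$$
N\defeq\{(g_n)_{n\in\nats}\in G\mid\ell(\pi(g_n))\to 0\}.
$$
The constant sequences induce an embedding of $Q$ into $G/N$, so we may regard $f$ as a map to $G/N$.

Let $a\in R$ have the entry $6n$ in position $(i,n)$. We can write $a=v-w$ in such a way that $v$, $1+4v$, $w$, and $1+4w$ are all units. Indeed, by the Chinese remainder theorem it suffices to choose the entry of $v$ in position $(i,n)$ modulo each prime divisor $p$ of $\card{H_i}$. For $p=2,3$ the residue $1$ works, and for $p\geq 5$ the four conditions exclude at most four residues. Put $u\defeq v^{-1}$ and $u'\defeq w^{-1}$. Then $u+4=(1+4v)u$ and $u'+4=(1+4w)u'$ are units as well.

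Let $s=\exp(X)$ be any element of $\SU_2$, and choose $g_n$ with $\pi(g_n)=f(\exp(\frac{1}{6n}X))$. By continuity, $g\defeq(g_n)$ lies in $N$. Hence $g^v\in N_u$ and $g^{-w}\in N_{u'}$. Since $\pi(g_n^{6n})=f(s)$ for all $n$, we get
$$
f(s)=g^aN=g^vg^{-w}N\in N_uN_{u'}N/N.
$$
Put $M\defeq N_uN$. As $N_{u'}\leq M_{u'}$, the homomorphism $\SU_2\to G/M$ induced by $f$ takes values in $M_{u'}M/M$, so it is trivial by Lemma \ref{lem:four}. Thus $f$ takes values in $M/N=N_uN/N$, and a second application of Lemma \ref{lem:four} shows that $f$ is trivial.
\end{proof}

To pass to other Lie groups we use a textbook fact \cite[Chapter IV]{Kna}. A real Lie algebra with an invariant inner product is the direct sum of its center and a compact semisimple algebra. If it is not abelian, it therefore contains a copy of $\mathfrak{su}_2$, associated with any root.

\begin{corollary}\label{cor:lie}
Let $(Q,\ell)$ be as in Proposition \ref{prop:su2}. A connected Lie group $L$ with a continuous injective homomorphism $\iota\colon L\to Q$ is abelian.
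\end{corollary}

\begin{proof}
The function $\lambda(X)\defeq\ell(\iota(\exp X))$ on the Lie algebra $\mathfrak{l}$ of $L$ is $\Ad(L)$-invariant. Choose a norm on $\mathfrak{l}$ such that $\exp X\neq 1$ on the unit sphere. By compactness, $\lambda\geq\delta$ on this sphere for some $\delta>0$. By continuity, $\lambda<\delta$ on some ball $B$ around $0$. For $g\in L$ the connected set $\Ad(g)B$ contains $0$ and misses the unit sphere, so it lies in the unit ball. Thus $\Ad(L)$ is a bounded group, and it preserves an inner product.

If $L$ were not abelian, $\mathfrak{l}$ would contain $\mathfrak{su}_2$. As $\SU_2$ is simply connected, there would be a non-trivial continuous homomorphism $\SU_2\to L$. Its composition with $\iota$ contradicts Proposition \ref{prop:su2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
A metric ultraproduct of finite groups is a quotient of their product, so Corollary \ref{cor:lie} gives one direction. For the other we discretize, as in \cite{NST}. Let $L=\reals^b\times(\reals/\ints)^c$, with its euclidean metric. Put $\Lambda_n\defeq(n\ints)^b\times\ints^c$, and equip the finite group $H_n\defeq(\frac1n\ints)^{b+c}/\Lambda_n$ with the length function given by the euclidean distance to $\Lambda_n$. Rounding all coordinates down to multiples of $1/n$ defines maps $\varphi_n\colon L\to H_n$. They are additive up to an error $O(1/n)$, and the length of $\varphi_n(x)$ tends to that of $x$. So they induce an isometric embedding of $L$ into the metric ultraproduct of the $H_n$ along any non-principal ultrafilter.
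\end{proof}

The answer to Zilber's question is now immediate.

\begin{theorem}[Nikolov--Schneider--Thom]\label{thm:quot}
Let $L$ be a Lie group whose topology is induced by a bi-invariant metric. If $L$ is an abstract quotient of a product of finite groups, then its identity component $L^0$ is abelian.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:lie} to the inclusion of $L^0$ in $Q\defeq L$.
\end{proof}

We end with Pillay's conjecture. A group is \emph{pseudofinite} if it is a model of the theory of finite groups or, equivalently, if it is elementarily equivalent to an ultraproduct of finite groups. The reduction below is of the kind used in \cite{Pil}. It relies on the Keisler--Shelah theorem \cite{She}, by which elementarily equivalent groups have isomorphic ultrapowers.

\begin{theorem}[Nikolov--Schneider--Thom]\label{thm:cpt}
If a pseudofinite group $G$ has a homomorphism with dense image to a compact Hausdorff group $C$, then the identity component $C^0$ is abelian.
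\end{theorem}

\begin{proof}
By the Peter--Weyl theorem, the continuous finite-dimensional unitary representations $\varrho$ of $C$ separate points, and $\varrho(C^0)\leq\varrho(C)^0$. So we may assume that $C$ is a closed subgroup of a unitary group. It is then a Lie group, and the operator norm provides a bi-invariant metric inducing its topology.

Let $G_1$ be an ultrapower of $G$ along a non-principal ultrafilter on $\nats$. Taking ultralimits in $C$ defines a homomorphism $G_1\to C$, which is surjective by density. In the same way, every ultrapower of $G_1$ maps onto $C$. Since $G_1$ is pseudofinite, one of these ultrapowers is isomorphic to an ultrapower of an ultraproduct of finite groups, and hence is a quotient of a product of finite groups. So Theorem \ref{thm:quot} applies to $C$.
\end{proof}

\end{document}
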